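\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[labelsep=period]{caption}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Ga{\Gamma}\def\De{\Delta}\def\Si{\Sigma}\def\Om{\Omega}\def\La{\Lambda}
\def\a{\alpha}\def\b{\beta}\def\d{\delta}\def\ve{\varepsilon}\def\om{\omega}
\def\la{\langle}\def\ra{\rangle}\def\BB{\mathcal B}\def\F{\mathbb F}
\def\Aut{{\rm Aut}}\def\Sym{{\rm Sym}}\def\soc{{\rm soc}}\def\Cos{{\rm Cos}}
\def\SL{{\rm SL}}\def\GL{{\rm GL}}\def\PSL{{\rm PSL}}\def\SU{{\rm SU}}
\def\PSU{{\rm PSU}}\def\Sp{{\rm Sp}}\def\Sz{{\rm Sz}}\def\Ree{{\rm Ree}}
\def\He{{\rm He}}\def\GaL{{\rm\Gamma L}}\def\AGaL{{\rm A\Gamma L}}
\def\ov{\overline}\def\wt{\widetilde}

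\title{Vertex-imprimitive symmetric graphs with few edges\\ between any two distinct blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Ga$ be a connected $G$-symmetric graph with a $G$-invariant partition whose quotient is the complete graph $K_{b+1}$. Let $k$ be the number of vertices of one block that have a neighbour in another given block. Fang, Fang, Xia and Zhou classified the case $k=1$. We treat every $k\le b^{2/9}$, provided $b>23^3$ and $(b,k)\ne(3^{15},22)$. Unless the group induced on the blocks is one-dimensional affine, $\Ga$ is a blow-up of a twisted product of a graph from an explicit list with a relation on at most $k$ points. None of the three numerical conditions can be dropped, and the bound $b^{2/9}$ is asymptotically sharp. We also describe the one-dimensional affine case when the edges between two blocks form a matching, as they do whenever their number is prime.
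\end{abstract}

\section{Introduction}

A finite graph $\Ga$ is \emph{$G$-symmetric}, where $G\le\Aut(\Ga)$, if $G$ is transitive on its vertices and on its arcs. If $G$ also preserves a nontrivial partition $\BB$ of $V(\Ga)$ into independent sets, called \emph{blocks}, then $(\Ga,G,\BB)$ is a \emph{symmetric triple}. The \emph{quotient} $\Ga_\BB$ has vertex set $\BB$, two blocks being adjacent when some edge joins them. For adjacent blocks $B,C$, let $\Ga[B,C]$ be the graph formed by the edges between them, and let $\Ga(C)$ be the set of vertices with a neighbour in $C$. In this paper $\Ga_\BB$ is complete, so the group $G^\BB$ induced on $\BB$ is $2$-transitive. Put
\[
n:=|\BB|,\qquad b:=n-1,\qquad k:=|\Ga(C)\cap B|.
\]
The number of edges between two blocks lies between $k$ and $k^2$.

Gardiner and Praeger \cite{GP95} drew attention to the case $k=1$, where $\Ga$ is called a \emph{spread} of $K_n$. Fang, Fang, Xia and Zhou \cite{FFXZ} classified these spreads. The connected ones form four families: one from the Suzuki groups, two from the Ree groups, and one with $G\le\AGaL(1,n)$. The case $k=|B|-1\ge2$ is settled in \cite{CFZ,FFXZ16,GP18,GMPZ}. Covers of $K_n$ have been classified under further hypotheses on the covering group, the symmetry or the distance structure \cite{DMW,GLP,Taylor,Tsi}. Zhu \cite{Zhu} described the covers with $G$ faithful on $\BB$ as coset graphs and asked for their classification.

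We extend the classification of connected spreads from $k=1$ to all $k$ satisfying
\begin{equation}\label{hyp}
b\ge k^{9/2},\qquad b>23^3,\qquad (b,k)\ne(3^{15},22).
\end{equation}
Nothing is assumed about $|B|$, the shape of $\Ga[B,C]$, or the kernel of $G$ on $\BB$. The answer is phrased in terms of a \emph{twisted product} $\Si(\De)$, defined in Section \ref{sec:twist}. It is obtained from a graph $\Si$ in Table \ref{tab1} by replacing each vertex with a small set $F$, and each edge with a copy of a relation $\De\subseteq F\times F$. The lexicographic product $\Ga[tK_1]$ replaces each vertex of $\Ga$ by $t$ vertices with the same neighbours.

\begin{theorem}\label{main}
Let $(\Ga,G,\BB)$ be a symmetric triple such that $\Ga$ is connected, $\Ga_\BB$ is complete and \eqref{hyp} holds. Then either $G^\BB\le\AGaL(1,n)$, or there is a block-preserving isomorphism
\[
\Ga\cong\Si(\De)[tK_1]
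\]
for some $t\ge1$, some row of Table \ref{tab1} and some admissible relation $\De$ on a set $F$. Here $k=t|F|$ in rows (a)--(g), and $k=t|F|(q+1)$ in row (h). Conversely, each such graph is symmetric, with complete quotient and with this value of $k$.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l|l|l}
\hline
 & $S$ & $R$ & $P$ & $P/R$ & $\Si$\\ \hline
(a) & $A_n$ & $A_{n-1}$ & $R$ & $1$ & $K_n$\\
(b) & $\Sp(2d,2)$ & $\Om^\pm(2d,2)$ & $O^\pm(2d,2)$ & $\mathbb Z_2$ & $K_n$\\
(c) & $\SL(2,q)$ & $U$ & $RT$ & $\F_q^\times$ & $K_{q+1}$\\
(d) & $\SU(3,q)$ & $U$ & $RT$ & $\F_{q^2}^\times$ & $K_{q^3+1}$\\
(e) & $\Sz(q)$ & $U$ or $Z(U)$ & $RT$ & $\F_q^\times$ & $K_{q^2+1}$ or a spread of it\\
(f) & $\Ree(q)$ & $U$, $U'$ or $Z(U)$ & $RT$ & $\F_q^\times$ & $K_{q^3+1}$ or a spread of it\\
(g) & $\He\rtimes R$ & $\Sp(2a,q)$ or $G_2(q)$ & $\F_q\times R$ & $\F_q$ & $K_{|V|}$\\
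(h) & $\He\rtimes G_2(q)$ & $O^{2'}(G_2(q)_W)$ & $\F_q\times G_2(q)_W$ & $\F_q\times\F_q^\times$ & hexagon graph\\ \hline
\end{tabular}
\caption{The base graphs of Theorem \ref{main}. The notation is explained in Section \ref{sec:twist}.}\label{tab1}
\end{table}

Row (h) has no counterpart for $k=1$. It marks the exact point at which the spreads of \cite{FFXZ} stop being sufficient.

\begin{corollary}\label{cor6}
Let $(\Ga,G,\BB)$ be a symmetric triple with $\Ga$ connected, $\Ga_\BB$ complete, $G^\BB\not\le\AGaL(1,n)$ and $b>23^3$. If $n>(k-1)^6$, then the sets $\Ga(C)\cap B$ form a $G$-invariant partition whose quotient is $K_n$ or a Suzuki or Ree spread. This fails for infinitely many triples with $n=(k-1)^6$.
\end{corollary}

If the number of edges between two blocks is prime, then $\Ga[B,C]$ is a matching $kK_2$. The next two results describe all triples of the latter kind under \eqref{hyp}.

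\begin{corollary}\label{cormatch}
In Theorem \ref{main}, suppose that $\Ga[B,C]\cong kK_2$ and $G^\BB\not\le\AGaL(1,n)$. Then for one of rows (a)--(g) and some $P_0$ with $R\le P_0\le P$, either $|P:P_0|=k$ and $\Ga$ is an orbital graph of $S$ on $[S:P_0]$, or $|P:P_0|=k/2$ and $\Ga$ is the bipartite double of an orbital digraph of $S$ on $[S:P_0]$.
\end{corollary}

\begin{theorem}\label{onedim}
In Theorem \ref{main}, suppose that $\Ga[B,C]\cong kK_2$ and $G^\BB\le\AGaL(1,n)$. Then $G=V\rtimes L$, where $V=(\F_n,+)$ and $L=G_B$ acts semilinearly and transitively on $V\setminus\{0\}$ with kernel of order at most $k$. Moreover $\Ga\cong\Cos(G,H,HgH)$, where
\begin{itemize}
\item[\rm(a)] $H\le L$, and the stabilizers of $1\in\F_n$ satisfy $|L_1:H_1|=k$;
\item[\rm(b)] $g=g_0\tau$, where $\tau$ is the translation by $1$, and $g_0\in L$ maps $1$ to $-1$, normalizes $H_1$ and has square in $H_1$.
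\end{itemize}
Conversely, any such $L,H,g_0$ give a symmetric graph with quotient $K_n$ and $\Ga[B,C]\cong kK_2$.
\end{theorem}

Finally, each restriction in Theorem \ref{main} is needed.

\begin{theorem}\label{sharp}
The conclusion of Theorem \ref{main} fails for some connected symmetric triple with complete quotient when $(b,k)$ is $(23^3,8)$, or $(3^{15},22)$, or $(r^9,r^2+r+1)$ with $r$ an odd power of $3$. In particular, $k^{9/2}$ cannot be replaced by $(1-\epsilon)k^{9/2}$ for any $\epsilon>0$. The alternative $G^\BB\le\AGaL(1,n)$ cannot be omitted, even for $k=2$ and large $n$.
\end{theorem}

We do not treat disconnected graphs. Within the range \eqref{hyp}, the one connected case left open is $G^\BB\le\AGaL(1,n)$ with $\Ga[B,C]$ not a matching.

The twisted product is a form of the usual voltage graph construction. The spreads in rows (e) and (f) come from \cite{FFXZ}. Rows (b)--(g) contain known antipodal covers of complete graphs, among them those of Taylor, Mathon and Thas--Somma; see \cite{BCN,Taylor,Tsi}. Passing to a Schur cover of a $2$-transitive group in order to find abelian covers is also the approach of Iverson and Mixon \cite{IM}. Our proofs depend on the classification of finite $2$-transitive groups.

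\section{Preliminaries}

\subsection{Notation and terminology}\label{sec:not}

Groups act on the right. The graph $\Cos(G,H,HgH)$ has vertex set $[G:H]$, with $Hs$ and $Hs'$ adjacent when $s's^{-1}\in HgH$. We write $\mu(L)$ for the least index of a proper subgroup of $L$. A subgroup $N\le L$ is \emph{$m$-stable in $L$} if every subgroup of $L$ of index at most $m$ contains $N$. It is then $m$-stable in every overgroup of $L$. If $\mu(N)>m$, then $N$ is $m$-stable in itself.

Given a symmetric triple with complete quotient, fix an arc $(\a,\b)$ with $\a\in B$ and $\b\in C$. We write $x,y$ for $B,C$ regarded as points of $\BB$. Put $H:=G_\a$, and let $g\in G$ interchange $\a$ and $\b$. Let $K$ be the kernel of $G$ on $\BB$, and use bars for images in $G/K$. Then $\Ga\cong\Cos(G,H,HgH)$, and $\Ga$ is connected if and only if $G=\la H,g\ra$.

The group $G_{x,y}$ is transitive on the edges between $B$ and $C$. Hence $\Ga(C)\cap B=\a^{G_{x,y}}$ and
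\begin{equation}\label{kindex}
k=|G_{x,y}:H_y|.
\end{equation}
It follows that the sets $\Ga(C)\cap B$ are pairwise equal or disjoint if and only if $HG_{x,y}$ is a subgroup.

\subsection{Twisted products}\label{sec:twist}

In each row of Table \ref{tab1}, $S$ acts $2$-transitively on $n>23^3+1$ points, two of which are $x$ and $y$. We have $R\unlhd P\le S_x$. In rows (c)--(f), $S_x=U\rtimes T$, where $U$ is a Sylow subgroup in the defining characteristic and $T=S_{x,y}$.

In rows (g) and (h), $V=\F_q^{2a}$ with $a\ge1$ carries a nondegenerate alternating form $\om$. The group $\He$ is $V\times\F_q$ with multiplication
\[
(u,s)(v,s')=(u+v,\ s+s'+\om(u,v)).
\]
The group $\Sp(2a,q)$ acts on the first coordinate, and $G_2(q)\le\Sp(6,q)$ with $q$ even. The group $S$ acts on $V$ by affine maps, and $x=0$. We note that $S$ is perfect. Indeed, $S'$ contains $(u,0)^{-1}(u+v,0)=(v,-\om(u,v))$ whenever $u,u+v\ne0$, and these elements generate $\He$.

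The group $G_2(q)$ preserves a generalized hexagon. Its points are the $1$-subspaces of $V$, its lines are certain $2$-subspaces, and each point lies on $q+1$ lines \cite[Section 4.3]{Wilson}. In row (h), $W$ is a line containing $y$. The \emph{hexagon graph} has as vertices the pairs $(u,W_1)$ with $u\in V$ and $W_1$ a line, and
\[
(u,W_1)\sim(v,W_2)\iff W_1\ne W_2\ \text{ and }\ 0\ne u-v\in W_1\cap W_2 .
\]

In every row, $\Si$ is a graph on which $S$ acts arc-transitively with vertex stabilizer $P$, and $R$ is transitive on the neighbours of the vertex $P$. Let $w\in S$ interchange this vertex with a neighbour lying over $y$. Thus $\Si=\Cos(S,P,PwP)$. Put $P_1:=P\cap P^w$, so that $P=RP_1$.

Each $\Si$ is connected. For the spreads this is \cite[Lemmas 3.4, 3.7 and 3.8]{FFXZ}. For the hexagon graph, the stabilizer in $V\rtimes G_2(q)$ of the component of $(0,W)$ maps onto $G_2(q)$, since $G_2(q)_W$ is maximal. A path $(0,W),(y,W'),(cy,W)$ with $c\ne0,1$ shows that this stabilizer contains a nontrivial translation, and hence all translations.

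\begin{definition}\label{deftwist}
Let $P$ act on a finite set $F$, with $R$ acting trivially. A \emph{twist} is a pair $(\theta,\pi)\in\Aut(S)\times\Sym(F)$ such that
\begin{itemize}
\item[(a)] $\theta$ normalizes $P$ and $S_x$, and $w^\theta=p_\theta w$ with $p_\theta\in P_1$;
\item[(b)] $(\d^p)^\pi=(\d^\pi)^{p^\theta}$ for all $\d\in F$ and $p\in P$.
\end{itemize}
The twists form a group, which acts on $F\times F$ by $(\d,\ve)\mapsto(\d^\pi,\ve^{\pi p_\theta})$. Each $p\in P_1$ gives an \emph{inner} twist, consisting of conjugation by $p$ and the action of $p$ on $F$. It maps $(\d,\ve)$ to $(\d^p,\ve^{wpw^{-1}})$.

A relation $\De\subseteq F\times F$ is \emph{admissible} if it is closed under $(\d,\ve)\mapsto(\ve,\d^{w^{-2}})$ and is an orbit of a group $M$ of twists that contains the inner twists and is transitive on $F$.

The vertices of the \emph{twisted product} $\Si(\De)$ are the symbols $[\d,s]$ with $\d\in F$ and $s\in S$, subject to $[\d^p,s]=[\d,ps]$ for $p\in P$. Its arcs are the pairs $([\d,s],[\ve,ws])$ with $(\d,\ve)\in\De$ and $s\in S$. Its \emph{fibres} are the sets $[F,s]$, and its blocks are the sets $[F,S_xs]$.
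\end{definition}

In row (a) this is the direct product $K_n\times\De$, where $\De$ is an arc-transitive graph on $F$ or a single loop at each point of $F$. In row (g), with $w=(-1)\cdot(y,0)$, the vertex set can be identified with $V\times F$. Then $(u,\d)\sim(v,\ve)$ if and only if $u\ne v$ and $(\d,\ve^{\om(u,v)})\in\De$.

\begin{lemma}\label{converse}
If $\De$ is admissible, then $\Si(\De)$ is symmetric with quotient $K_n$. It has $k=|F|$ in rows (a)--(g) and $k=|F|(q+1)$ in row (h). It is connected if and only if no proper nonempty $P$-invariant subset of $F$ is closed under $\De$.
\end{lemma}

\begin{proof}
The reverse of the arc $([\d,s],[\ve,ws])$ is $([\ve,ws],[\d^{w^{-2}},w\cdot ws])$, so $\Si(\De)$ is a graph. The group $S$ acts on it by right multiplication, transitively on ordered pairs of adjacent fibres. By invariance under inner twists, the arcs from $[F,1]$ to $[F,w]$ are exactly the pairs $([\d,1],[\ve,w])$ with $(\d,\ve)\in\De$.

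Each $(\theta,\pi)\in M$ induces a block-preserving automorphism $[\d,s]\mapsto[\d^\pi,s^\theta]$, and $M$ is transitive on these arcs. So $\la S,M\ra$ is arc-transitive. Each vertex has a neighbour in every fibre adjacent to its own, which gives the value of $k$.

Since $\Si$ is connected, every component meets every fibre. Each conjugate of $R$ fixes some fibre pointwise, and these conjugates generate $S$. Hence $S$ fixes every component. The $S$-orbits on vertices correspond to the $P$-orbits on $F$, and the last assertion follows.
\end{proof}

\subsection{Preliminary results}

We use the following consequences of the known minimal degrees \cite[Table 4]{GMPS}:
\begin{equation}\label{mindeg}
\begin{aligned}
&\mu(\SL(c,q))\ge q^{c-1}\ \ (c\ge2,\ q^c>81), &&\mu(\Sp(2c,q))\ge q^{2c-1}\ \ (q\ge3,\ q^{2c}>81),\\
&\mu(\Sp(2c,2)),\ \mu(\Om^\pm(2c,2))\ge2^{2c-2}\ \ (c\ge4), &&\mu(G_2(q))\ge q^5\ \ (q\ge8).
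\end{aligned}
\end{equation}
If $L$ is generated by conjugates of $L_0$, then $\mu(L)\ge\mu(L_0)$. A subgroup of $\F_q^\times$ acts irreducibly on $(\F_q,+)$ unless it lies in a proper subfield. In particular, it does so if its index is at most $\sqrt q$.

\begin{lemma}\label{stable}
Let a $p'$-group $T$ act on a $p$-group $N$. Let $N=N_0>\dots>N_c$ be a $T$-invariant series with $[N_i,N]\le N_{i+1}$ for $i<c$ and $N_c\le\Phi(N)$. Suppose that each factor has order greater than $m$ and is irreducible for every subgroup of $T$ of index at most $m$. Then $N$ is $m$-stable in $N\rtimes T$.
\end{lemma}

\begin{proof}
A subgroup $J$ of index at most $m$ acts irreducibly on each factor, so $J\cap N$ covers or avoids it. Avoiding a factor would give $|N:J\cap N|>m$. Hence $(J\cap N)\Phi(N)=N$.
\end{proof}

The next lemma allows us to handle an arbitrary kernel $K$ without any knowledge of its structure.

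\begin{lemma}\label{lift}
Let $L$ act with kernel $E$ on a set of at most $m$ points, and let $K\unlhd L$. Let $\ov N\le\ov Y\le L/K$, where $\ov N$ is $m$-stable in $\ov Y$. Suppose that $\ov N=\ov Y$, or that $\ov N$ is a normal Sylow $p$-subgroup of $\ov Y$. Then $\ov N\le EK/K$.
\end{lemma}

\begin{proof}
Choose $Y\le L$ minimal subject to $YK/K=\ov Y$. For each point $\d$, the image of $Y_\d$ has index at most $m$ in $\ov Y$ and so contains $\ov N$. If $\ov N=\ov Y$, minimality gives $Y_\d=Y$ for all $\d$, as required.

Otherwise let $N$ be a Sylow $p$-subgroup of $Y$. Then $N(Y\cap K)\unlhd Y$, so the Frattini argument and minimality give $N\unlhd Y$. Write $Y=N\rtimes T$. By Maschke's theorem, $(N\cap K)\Phi(N)/\Phi(N)$ has a $T$-invariant complement $N_1/\Phi(N)$ in $N/\Phi(N)$. As $N_1T$ maps onto $\ov Y$, we have $N_1=N$. Thus $N\cap K\le\Phi(N)$. The Sylow $p$-subgroup $N_\d$ of $Y_\d$ maps onto $\ov N$, so $N=N_\d\Phi(N)$ and $N=N_\d$. Hence $N\le E$.
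\end{proof}

\begin{lemma}\label{arith}
Let $q=3^f$ with $f\ge3$ odd, and put $s=3^{(f+1)/2}$. Let $e$ be a divisor of $q-1$ with $e>q^{1/3}-1$. If $s+2\equiv3^j(s+1)\pmod e$ for some $j$, then $(f,e)=(5,11)$.
\end{lemma}

\begin{proof}
Since $s+2$ is odd and $s+1$ is even, $e$ is odd. Modulo $e$ we have $s^2\equiv3$ and $s^f\equiv1$. Multiplying the congruence by $(s-1)^2$ gives $2\equiv2\cdot3^j(s-1)$. So $s-1\equiv s^i$ for some $i$ with $|i|\le(f-1)/2$.

Suppose that $a\ge1$ and $ai\equiv c\pmod f$. The homomorphism $\mathbb Z[\sqrt3]\to\mathbb Z/e\mathbb Z$ with $\sqrt3\mapsto s$ annihilates
\[
\xi_{a,c}:=(\sqrt3-1)^a-(\sqrt3)^{c}\quad(c\ge0),\qquad
\xi_{a,c}:=(\sqrt3-1)^a(\sqrt3)^{-c}-1\quad(c<0).
\]
So $e$ divides the norm of $\xi_{a,c}$. This norm is nonzero, because $\sqrt3-1$ has norm $-2$ and $\sqrt3$ has norm $-3$.

By the pigeonhole principle we can take $a\le5$ and $|c|\le\gamma:=\lfloor f/6\rfloor$. As $(\sqrt3+1)^a+(\sqrt3-1)^a\le153$, expanding the norm gives
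\[
e\le32\cdot3^\gamma+153\cdot3^{\gamma/2}+1 .
\]
The right side is less than $1661$ for $\gamma=3$, and less than $9^\gamma-1$ for $\gamma\ge4$. Since $e>3^{f/3}-1$, we get $f\le19$.

Now take $a=1$ and $c=i$. The absolute values of the norms are
\begin{align*}
&1,\ 1,\ 13,\ 11,\ 97,\ 191,\ 781,\ 2027,\ 6721,\ 19199&&\text{for } i=0,1,\dots,9,\\
&1,\ 11,\ 37,\ 143,\ 433,\ 1403,\ 4213,\ 12959,\ 38881&&\text{for } i=-1,\dots,-9.
\end{align*}
For $f=3,5,\dots,19$, the number $(q-1)/2$ equals
\[
13,\ \ 11^2,\ \ 1093,\ \ 13\cdot757,\ \ 23\cdot3851,\ \ 797161,\ \ 11^2\cdot13\cdot4561,\ \ 1871\cdot34511,\ \ 1597\cdot363889 .
\]
Taking common divisors with $|i|\le(f-1)/2$, we find that $e$ is at most $1,11,1,13,1,1,143,1,1$ respectively. Only $(f,e)=(5,11)$ satisfies $e>q^{1/3}-1$.
\end{proof}

\subsection{Methodology}

We first determine the image of the vertex stabilizer in $G^\BB$. The result is the following statement about $2$-transitive groups, which will be applied to $\ov G$, $\ov H$ and $\ov g$.

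\begin{proposition}\label{key}
Let $G$ be a $2$-transitive permutation group of degree $n=b+1$ with $G\not\le\AGaL(1,n)$, and assume \eqref{hyp}. Let $H\le G_x$, and let $g$ interchange $x$ and $y$. Suppose that $g^2\in H$, that $G=\la H,g\ra$, and that $|G_{x,y}:H_y|$ divides $k$. Then there are subgroups $R\le H\le N\le G_x$ with $R\unlhd N$ such that one of the following holds.
\begin{itemize}
\item[\rm(i)] $N=G_x$ and $\mu(R)>k$. Either $R$ is as in Table \ref{tab2}, or $G$ is affine and $R$ is $\SL(2,q)$ or $G_2(q)$.
\item[\rm(ii)] $\soc(G)$ is $\PSL(2,q)$, $\PSU(3,q)$, $\Sz(q)$ or $\Ree(q)$, and $N=RG_{x,y}$ with $R$ as in rows (c)--(f). Moreover $R$ is $k$-stable in $RT$, where $T=\soc(G)_{x,y}$.
\item[\rm(iii)] $G$ is affine, $G_0\unrhd G_2(q)$, $N=G_{0,W}$, and $R$ is as in row (h). The element $g$ maps $(0,W)$ to a neighbour in the hexagon graph. A Sylow $2$-subgroup $U$ of $R$ satisfies $U=[U,T_1]$ and is $q^{1/3}$-stable in $U\rtimes T_1$, for some $T_1\le G_2(q)_W$ of odd order.
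\end{itemize}
\end{proposition}

In each case $\Cos(G,N,NgN)$ is a graph $\Si$ of Table \ref{tab1}, and $R$ is transitive on the neighbours of the vertex $N$. The normal closure $S_0$ of $R$ in $G$ is arc-transitive on $\Si$, and
\begin{equation}\label{comm}
R=[R,\,S_0\cap N].
\end{equation}
Indeed, $R$ is perfect in (i), $R=[R,T]$ in (ii), and $R$ is generated by conjugates of $U=[U,T_1]$ in (iii).

Since $n>59^2$, the classification of $2$-transitive groups (see \cite{Cameron,Kantor}) leaves the following cases. Either $\soc(G)$ is one of $A_n$, $\Sp(2d,2)$, $\PSL(d,q)$, $\PSU(3,q)$, $\Sz(q)$, $\Ree(q)$, or $G=V\rtimes G_0\le\AGaL(V)$, where $V$ is an $\F_q$-space and $G_0$ has a normal subgroup $\SL(a,q)$, $\Sp(2a,q)$ or $G_2(q)$. We treat these in Sections \ref{sec:as} and \ref{sec:aff}. The next lemma disposes of many of them.

\begin{lemma}\label{orbit}
In the setting of Proposition \ref{key}, let $\La$ be $\{x,y\}$, or the line through $x$ and $y$ of a nontrivial $G$-invariant linear space. Then $H$ does not stabilize $\La$, and $y^H\not\subseteq\La$. Suppose further that $J$ is $k$-stable in $G_{x,y}$, and that all $J$-orbits outside $\La$ have length at least $b/c$. Then $H$ contains every $R\le G_x$ with $\mu(R)>ck$.
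\end{lemma}

\begin{proof}
The element $g$ stabilizes $\La$, and $\la H,g\ra$ is transitive. So $H$ does not stabilize $\La$. As two points determine $\La$, we get $y^H\not\subseteq\La$. Since $J\le H$, we have $|y^H|\ge b/c$. Hence $|G_x:H|=b\,|G_{x,y}:H_y|/|y^H|\le ck$.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l|l|l|l}
\hline
$\soc(G)$, or $R\unlhd G_0$ & $R$ & $J$ & $\La$ & $c$ & $\mu(J)\ge$ & $\mu(R)\ge$\\ \hline
$A_n$ & $A_{n-1}$ & $A_{n-2}$ & $\{x,y\}$ & $2$ & $n-2$ & $n-1$\\
$\Sp(2d,2)$ & $\Om^\pm(2d,2)$ & $R_y$ & $\{x,y\}$ & $8$ & $2^{2d-4}$ & $2^{2d-2}$\\
$\PSL(d,q)$, $d\ge3$ & $q^{d-1}{:}\SL(d-1,q)$ & $q^{2(d-2)}{:}\SL(d-2,q)$ & line & $2$ & $q^{d-3}$ & $q^{d-2}$\\ \hline
affine, $a\ge3$ & $\SL(a,q)$ & $R_y$ & $\la y\ra$ & $2$ & $q^{a-2}$ & $q^{a-1}$\\
affine, $a\ge2$, $q\ge3$ & $\Sp(2a,q)$ & $R_y$ & $\la y\ra$ & $2q$ & $q^{2a-3}$ & $q^{2a-1}$\\
affine, $q=2$ & $\Sp(2a,2)$ & $R_y$ & $\la y\ra$ & $4$ & $2^{2a-4}$ & $2^{2a-2}$\\ \hline
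\end{tabular}
\caption{Data for Lemma \ref{orbit}.}\label{tab2}
\end{table}

For $\PSL(d,q)$ in Table \ref{tab2}, $R$ and $J$ are the images of the pointwise stabilizers in $\SL(d,q)$ of one vector and of two independent vectors, respectively. Apart from $J$ when $d=3$, every group $R$ and $J$ in the table is generated by conjugates of its evident quasisimple subgroup. So the last two columns follow from \eqref{mindeg} and $b>23^3$.

\section{Almost simple case}\label{sec:as}

In this section we prove Proposition \ref{key} when $G$ is almost simple.

\subsection{$\soc(G)=A_n$, $\Sp(2d,2)$, or $\PSL(d,q)$ with $d\ge3$}

We check the hypotheses of Lemma \ref{orbit}, which then gives case (i). For $A_n$ they are clear.

For $\Sp(2d,2)$ we have $d\ge8$ and $k<2^{4d/9}$. So $\mu(J)>k$ and $\mu(R)>8k$. The orbits of $G_{x,y}$ outside $\{x,y\}$ have lengths $2(2^{d-1}\mp1)(2^{d-2}\pm1)$ and $2^{2d-2}$ \cite{Kantor}. As $|G_{x,y}:J|=2$, the $J$-orbits outside $\{x,y\}$ have length at least $b/8$.

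For $\PSL(d,q)$, the group $J$ is transitive on the $b-q\ge b/2$ points off $\La$. If $d\ge4$, then $k<(2q^{d-1})^{2/9}<q^{d-3}$, so $\mu(J)>k$ and $\mu(R)>2k$.

If $d=3$, then $q>100$ and $k<\sqrt q$, so again $\mu(R)>2k$. Here $J$ is a product of two root subgroups, on each of which the diagonal subgroup induces all of $\F_q^\times$. By Lemma \ref{stable}, $J$ is $k$-stable in $G_{x,y}$.

\subsection{$\soc(G)=\PSL(2,q)$, $\PSU(3,q)$, $\Sz(q)$ or $\Ree(q)$}

Here $G_x=U\rtimes G_{x,y}$ with $U$ regular on the points other than $x$, and $T$ is a cyclic normal subgroup of $G_{x,y}$. Put $Z:=Z(U)$. The following facts can be read from the coordinates in \cite[Section 3]{FFXZ}. Let $D$ be any subgroup of $T$ of index at most $k$.

\begin{itemize}
\item For $\PSL(2,q)$, the group $D$ acts on $U\cong\F_q$ as a subgroup of $\F_q^\times$ of index at most $2k\le\sqrt q$. So it acts irreducibly.

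\item For $\PSU(3,q)$ we have $q>23$, $k\le q^{2/3}$ and $Z=\Phi(U)$. The group $D$ acts on $U/Z$ as a subgroup of $\F_{q^2}^\times$ of index at most $k\gcd(3,q+1)$. If $3\mid q+1$, then $q\ge29$. So this index is at most $q$, and the action is irreducible. Also $T$ induces $\F_q^\times$ on $Z$, so $D$ induces a nontrivial group of scalars on $Z$.

\item For $\Sz(q)$, the group $T$ induces $\F_q^\times$ on $U/Z$ and on $Z$. As $k\le q^{4/9}$, the group $D$ is irreducible on both.

\item For $\Ree(q)$ with $q=3^f$, we have $k\le q^{2/3}$ and so $|D|>q^{1/3}-1$. The subgroup $U'=\Phi(U)=Y\times Z$ is elementary abelian, where $Y$ is the centralizer in $U$ of the involution of $T$. An element $\kappa\in T\cong\F_q^\times$ acts on $U/U'$, $Y$ and $Z$ as multiplication by $\kappa$, $\kappa^{s+1}$ and $\kappa^{s+2}$, where $s=3^{(f+1)/2}$. The first and third maps are injective. The second has kernel $\{\pm1\}$ and image of odd order. A proper subfield has order at most $q^{1/3}$, so $D$ is irreducible on all three factors.
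\end{itemize}

In all cases $C_U(D)=1$, so $D$ fixes only $x$ and $y$.

Now take $D:=H\cap T$, whose index in $T$ divides $k$, and put $R:=H\cap U$. Since $UD\unlhd G_x$, the group $RD=H\cap UD$ is normal in $H$. The complements to $R$ in $RD$ are conjugate, so
\[
H=RN_H(D)=RH_y .
\]
By Lemma \ref{orbit}, $R\ne1$. We now determine the $D$-invariant subgroup $R$.

For $\PSL(2,q)$, irreducibility gives $R=U$.

For $\PSU(3,q)$, if $R\le Z$, then $y^H$ lies on the line of the Hermitian unital through $x$ and $y$. This contradicts Lemma \ref{orbit}. So $RZ=U$, and hence $R=U$.

For $\Sz(q)$, all involutions of $U$ lie in $Z$. So $R\ge Z$, and $R$ is $Z$ or $U$.

For $\Ree(q)$, if $R\not\le U'$, then $R=U$. Suppose that $R\le U'$. If $Y$ and $Z$ were isomorphic $\F_3D$-modules, then $s+2\equiv3^j(s+1)\pmod{|D|}$ for some $j$. Lemma \ref{arith} would give $q=243$ and $|T:D|=22$. As $k\le243^{2/3}<44$, this means $(b,k)=(3^{15},22)$, which is excluded. Hence $R$ is $Y$, $Z$ or $U'$. If $R=Y$, then both $H$ and $g$ centralize the involution of $T$, which is impossible.

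Thus $R$ is as in rows (c)--(f), and it is normalized by $G_{x,y}$. By Lemma \ref{stable} it is $k$-stable in $RT$. So (ii) holds.

\section{Affine case}\label{sec:aff}

In Sections \ref{sec:41}--\ref{sec:43} we complete the proof of Proposition \ref{key}, with $x=0$ and $y\in V\setminus\{0\}$. We then study central extensions and prove Theorem \ref{onedim}.

\subsection{$G_0\unrhd\SL(a,q)$ with $a\ge3$, or $G_0\unrhd\Sp(2a,q)$ with $a\ge2$}\label{sec:41}

We apply Lemma \ref{orbit} with the data of Table \ref{tab2}.

For $\SL(a,q)$, the group $J$ is transitive on $V\setminus\la y\ra$, and $k<q^{2a/9}\le q^{a-2}$.

For $\Sp(2a,q)$, Witt's theorem shows that the $J$-orbits outside $\la y\ra$ have length at least $q^{2a-1}-q\ge b/(2q)$. Here $k<q^{4a/9}\le q^{2a-3}$. If $q=2$, then $a\ge7$ and $k<2^{2a-4}$.

In each case $\mu(J)>k$ and $\mu(R)>ck$, so (i) holds.

\subsection{$G_0\unrhd\SL(2,q)$}

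Put $R:=\SL(2,q)$. We have $q>100$ and $k<q^{4/9}$. So $H\cap R_y$ is a $p$-group of order greater than $\sqrt q>10$, where $p$ is the characteristic.

If $H\cap R$ had a normal Sylow $p$-subgroup, then $H$ would stabilize the fixed space $\la y\ra$ of that subgroup, contrary to Lemma \ref{orbit}. By Dickson's theorem \cite[Theorem 6.5.1]{GLS}, $H\cap R$ therefore contains $\SL(2,q_0)$, where $q_0$ is the order of its Sylow $p$-subgroup and $\F_{q_0}$ is a subfield of $\F_q$. Since $q_0>\sqrt q$, we get $R\le H$. Also $\mu(R)\ge q>k$, so (i) holds.

\subsection{$G_0\unrhd G_2(q)$, $q$ even}\label{sec:43}

Put $R_0:=G_2(q)$. We have $q\ge8$ and $k<q^{4/3}$. The stabilizer $(R_0)_y$ is $Q\rtimes\SL(2,q)$ with $|Q|=q^5$. It acts on the $q+1$ lines through $\la y\ra$ as $\SL(2,q)$ acts on the projective line.

For such a line $W$ we have $(R_0)_{y,W}=U\rtimes T_1$, where $U$ is a Sylow $2$-subgroup of $R_0$ and $T_1$ is a torus of order $q-1$ in this $\SL(2,q)$. Since $q\ge4$, the group $\Phi(U)$ is the product of the root subgroups for the non-simple positive roots \cite[Lemma 7]{Howlett}. This has two consequences.
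\begin{itemize}
\item An element $\kappa\in T_1$ acts on the two simple root subgroups by $\kappa^{-1}$ and $\kappa^2$. So $U=[U,T_1]$, and $U$ is $q^{1/3}$-stable in $UT_1$ by Lemma \ref{stable}.
\item The product $Q_2$ of the three highest root subgroups lies in $\Phi(U)$, and $Q/Q_2$ is the natural $\SL(2,q)$-module.
\end{itemize}

We claim that $J:=H\cap(R_0)_y$ contains $U$ for a suitable choice of $W$. Suppose first that $J$ maps onto $\SL(2,q)$. Since $k<q^2$, the group $J\cap Q$ covers the irreducible module $Q/Q_2$. Hence $U=(J\cap U)Q_2$, and so $U\le J$.

Otherwise the image of $J$ is a proper subgroup of $\SL(2,q)$ of index less than $q^{4/3}$. By Dickson's theorem it lies in a Borel subgroup, so $J$ fixes a line $W$. Then $J$ has index at most $k/(q+1)<q^{1/3}$ in $UT_1$, and again $U\le J$. This proves the claim.

By Tits' lemma \cite[Theorem 2.6.7]{GLS}, a proper subgroup of $R_0$ containing $U$ lies in $(R_0)_{\la y\ra}$ or in $(R_0)_W$. In either of these groups, the Sylow $2$-subgroup of the Levi factor and any other conjugate of it generate $\SL(2,q)$. So the normal subgroup $R:=O^{2'}(H\cap R_0)$ of $H$ is one of
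\[
U,\qquad (R_0)_y,\qquad O^{2'}((R_0)_W),\qquad R_0 .
\]
The first two fix only the point $\la y\ra$ of the hexagon, so Lemma \ref{orbit} excludes them. If $R=R_0$, then (i) holds by \eqref{mindeg}.

In the remaining case $R$ fixes only the line $W$, so $H\le G_{0,W}$. The element $g$ maps $(0,W)$ to $(y,W')$ for some line $W'$ containing $y$. We have $W'\ne W$, since otherwise $\la H,g\ra$ would stabilize the subset $W$ of $V$. So (iii) holds, and Proposition \ref{key} is proved.

\subsection{Central extensions}

\begin{lemma}\label{cocycle}
Let $R_0$ be $\SL(a,q)$ with $a\ge3$, or $\Sp(2a,q)$, or $G_2(q)$ with $q$ even. Let $V$ be its natural module, with $|V|>23^3$, and put $\om=0$ in the first case. Suppose that $R_0$ acts on a group $E$ and centralizes a subgroup $Z\le Z(E)$, and that $E/Z\cong V$ as $R_0$-modules. Suppose also that $(R_0)_y$ centralizes a preimage of some $y\ne0$.

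Then there are preimages $t_u$ of the vectors $u\in V$, and a homomorphism $\nu:(\F_q,+)\to Z$, such that
\[
t_u^{\,\rho}=t_{u\rho},\qquad t_ut_v=t_{u+v}\,\nu(\om(u,v))\qquad(u,v\in V,\ \rho\in R_0).
\]
\end{lemma}

\begin{proof}
By hypothesis we can choose preimages with $t_0=1$ and $t_u^{\,\rho}=t_{u\rho}$. Define $c(u,v)\in Z$ by $t_ut_v=t_{u+v}c(u,v)$. Writing $Z$ additively, $c$ is $R_0$-invariant and
\begin{equation}\label{coc}
c(u,v)+c(u+v,z)=c(v,z)+c(u,v+z).
\end{equation}

For $\SL(2,q)$ and $G_2(q)$, call $(u,v)$ \emph{generic} if $\om(u,v)\ne0$. For the other groups, call it generic if $u$ and $v$ are linearly independent. The group $R_0$ is transitive on the generic pairs with a given value of $\om$; for $G_2(q)$ this follows from the orbit lengths in \cite[Lemma 4.12]{FFXZ}. So $c(u,v)=\lambda(\om(u,v))$ on generic pairs, where $\lambda$ is defined on a set $I$ equal to $\F_q^\times$, $\F_q$ or $\{0\}$.

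If $I=\{0\}$, put $\nu=0$. Otherwise let $s\ne0$, and let $r,r+s,t,t+s\in I$. There are vectors $u,v,z$ with $\om(u,v)=r$, $\om(u,z)=s$ and $\om(v,z)=t$ for which all four pairs in \eqref{coc} are generic. Indeed, take $z\in\la u,v\ra$ if $I=\F_q^\times$, and take $u,v,z$ independent if $I=\F_q$. Then \eqref{coc} gives
\[
\lambda(r+s)-\lambda(r)=\lambda(t+s)-\lambda(t).
\]
Call this common value $\nu(s)$, and put $\nu(0)=0$. Since $q>3$ when $I=\F_q^\times$, the map $\nu$ is additive. In all cases $\lambda-\nu$ is a constant $z_0$ on $I$.

Replacing $t_u$ by $t_uz_0^{-1}$ for $u\ne0$, we may assume that $c':=c-\nu\circ\om$ vanishes on generic pairs. It also satisfies \eqref{coc} and vanishes when an argument is $0$.

Given nonzero $u$ and $v$, choose $z$ so that $(v,z)$ and $(u,v+z)$ are generic, and so that $(u+v,z)$ is generic unless $u+v=0$. This is possible: $z$ has only to avoid three affine lines, or three affine hyperplanes with $q>3$. Then \eqref{coc} gives $c'(u,v)=0$.
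\end{proof}

\subsection{$G^\BB\le\AGaL(1,n)$}

\begin{proof}[Proof of Theorem \ref{onedim}]
We return to the notation of Section \ref{sec:not}, with $x=0$, $y=1$ and $n=p^d$. An element of $K$ that fixes a vertex fixes all its neighbours, because $\Ga[B,C]$ is a matching. So $K$ is semiregular. As it stabilizes $\Ga(C)\cap B$, we have $|K|\le k$.

We have $d\le n^{5/18}$. For $d\le13$ this follows from $n>23^3$, and for $d\ge14$ from $d\le2^{5d/18}$. Hence $dk<\sqrt n$.

The cyclic group $D:=\ov G_0\cap\GL(1,n)=\la\gamma\ra$ has index at most $d$ in $\F_n^\times$. By Lemma \ref{stable}, $V$ is $k$-stable in $V\rtimes D$. Apply Lemma \ref{lift} to the conjugation action of $G$ on $K$. It shows that the image of $C_G(K)$ contains $V$.

Let $N$ be the preimage of $V$ in $C_G(K)$. Then $N$ is nilpotent. Its Sylow $p$-subgroup $Q$ is normal in $G$, the subgroup $Z:=Q\cap K$ is central in $Q$, and $Q/Z\cong V$.

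Suppose that $Q'\ne1$, and let $c\in G$ map to $\gamma$. Commutation makes $Q'$ a quotient of $V\otimes_{\F_p}V$. So some eigenvalue of $c$ on $Q'$ equals $\gamma^{p^l+1}$ with $0\le l\le d/2$. Its order is at least
\[
\frac{n-1}{d(\sqrt n+1)}=\frac{\sqrt n-1}{d}>k-1 .
\]
But it lies in a field of order at most $|Q'|\le k$, a contradiction.

So $Q$ is abelian, $KN$ centralizes it, and $\ov G_0$ acts on it. Let $\phi\in\mathbb Z[X]$ be the product of lifts of the minimal polynomials of $\gamma$ on the $D$-composition factors of $Z$. Then $\phi(\gamma)$ annihilates $Z$. It is invertible on $V$, since $V$ is irreducible and $|V|>|Z|$.

Hence the image of $\phi(\gamma)$ on $Q$ is a complement to $Z$, and it is the only irreducible $D$-submodule of $Q$ of order $n$. As $D\unlhd\ov G_0$, this complement is normal in $G$. We identify it with $V$, and obtain $G=V\rtimes G_x$.

The elements of $V\rtimes L$ interchanging $0$ and $1$ are the products $g=g_0\tau$ with $g_0\in L$ mapping $1$ to $-1$. For these we have $g^2=g_0^2$, and $\tau$ centralizes $L_1$. The graph $\Ga[B,C]$ is a matching if and only if $H_1\le H^g$, that is, if and only if $g_0$ normalizes $H_1$. Together with \eqref{kindex}, this gives (a), (b) and the converse.
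\end{proof}

\section{Proof of Theorem \ref{main}}

The converse assertion follows from Lemma \ref{converse}, using a wreath product with $\Sym(t)$. For the direct assertion, assume that $\ov G\not\le\AGaL(1,n)$.

Call two vertices \emph{twins} if they lie in the same block and have the same neighbours. The twin classes form a $G$-invariant partition with parts of some size $t$. Thus $\Ga\cong\Ga_0[tK_1]$, where $\Ga_0$ has no distinct twins. Passing to $\Ga_0$ divides $k$ by $t$, and preserves $\ov G$, connectedness and \eqref{hyp}. So we may assume that $\Ga$ has no distinct twins, if we allow blocks of size $1$.

By \eqref{kindex}, Proposition \ref{key} applies to $\ov G,\ov H,\ov g$. It gives subgroups $\ov R\unlhd\ov N$. Let $N$ be the full preimage of $\ov N$, and put $F:=\a^N$ and $F':=F^g$. The images of $F$ under $G$, called \emph{fibres}, form a partition whose quotient is $\Si$. The group $K$ fixes every fibre.

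Since $H$ is transitive on $y^N$, we have $|F|=|N:H|=|N_y:H_y|$. This equals $k$ in cases (i) and (ii), and equals $k/(q+1)<q^{1/3}$ in case (iii).

\begin{lemma}\label{kernel}
Let $E$ be the kernel of $N$ on $F$. Then:
\begin{itemize}
\item[\rm(a)] $\ov R\le\ov E$;
\item[\rm(b)] an element of $G$ that fixes a fibre pointwise and an adjacent fibre setwise fixes the latter pointwise;
\item[\rm(c)] $E\cap K=1$, and $E$ centralizes $K$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{lift} to $N$ acting on $F$. Take $\ov Y=\ov R$ in case (i), $\ov Y=\ov RT$ in case (ii), and $\ov Y=UT_1$ in case (iii). In the last case, $\ov R$ is generated by $\ov N$-conjugates of $U$, and $\ov E\unlhd\ov N$.

(b) By (a), $E$ is transitive on the fibres adjacent to $F$. So two vertices of $F$ with the same neighbours in $F'$ have the same neighbours in every fibre, and are therefore equal. An element fixing $F'$ pointwise and $F$ setwise must then fix $F$ pointwise. The claim follows by arc-transitivity.

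(c) By (b) and the connectedness of $\Si$, the group $E\cap K$ fixes every fibre pointwise. So it is trivial. As $E$ and $K$ are normal in $N$, they commute.
\end{proof}

Let $R\cong\ov R$ be the preimage of $\ov R$ in $E$. Let $S$ be its normal closure in $G$, and put $P:=S\cap N$. By Lemma \ref{kernel}(c), $Z:=S\cap K$ is central in $S$. By \eqref{comm}, $R=[R,P]\le S'$, so $S$ is perfect. The group $\ov S$ is the socle of $\ov G$ in the almost simple case. In the affine case it is $V\rtimes R_0$, where $R_0$ is $\SL(a,q)$, $\Sp(2a,q)$ or $G_2(q)$.

\begin{lemma}\label{model}
Either $\Si=K_n$ and $P$ acts trivially on $F$, or the following holds. For a group $\wt S$ in one of rows (b)--(h) of Table \ref{tab1}, there is an epimorphism $\psi:\wt S\to S$ compatible with the maps onto $\ov S$. It takes the subgroups $\wt P$ and $\wt R$ of that row onto $P$ and $R$.
\end{lemma}

\begin{proof}
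Suppose that $\psi$ is any compatible epimorphism from a perfect central extension $\wt S$ of $\ov S$. The preimage $\wt P$ of $\ov P$ maps onto $P$. If $\wt R=[\wt R,\wt P]$ maps onto $\ov R$, then $\wt R\psi=[RZ,P]=R$. So it is enough to find $\psi$.

Let $\ov S$ be simple. Since $n$ is large, no exceptional Schur multiplier occurs \cite[Section 6.1]{GLS}. Thus $S$ is a quotient of $2.A_n$, $\Sp(2d,2)$, $\SL(d,q)$, $\SU(3,q)$, $\Sz(q)$ or $\Ree(q)$. This gives rows (b)--(f), apart from two cases.
\begin{itemize}
\item In $2.A_n$ the preimage of $A_{n-1}$ does not split, whereas $R\cong A_{n-1}$. So $S=A_n$ and $P=R$.
\item For $\SL(d,q)$ with $d\ge3$, the group $R$ is the image of the stabilizer of a vector spanning $x$. Let $w\in S$ interchange $x$ and $y$. Diagonal matrices show that $P=R(P\cap R^w)$. The group $P\cap R^w$ fixes $F'$ pointwise, and hence also $F$ by Lemma \ref{kernel}(b). So $P$ acts trivially on $F$.
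\end{itemize}

Now let $\ov S=V\rtimes R_0$, and let $\tau\in S$ be a preimage of the translation by $y$. We show that $R_0$ lifts to a subgroup of $S$ whose stabilizer of $y$ centralizes $\tau$.

In case (i), take the lift $R$, and let $\rho\in R_y$. Then $\rho$ fixes $F'$ pointwise by Lemma \ref{kernel}(b), and $\rho^\tau$ fixes $F^\tau=F'$ pointwise. So $[\rho,\tau]$ is an element of $K$ fixing a fibre pointwise, and is trivial by Lemma \ref{kernel}(c).

In case (iii), $R_0=G_2(q)$ lifts because its Schur multiplier is trivial. The group $(R_0)_y$ is perfect, being generated by conjugates of $U=[U,T_1]$. So the homomorphism $\rho\mapsto[\rho,\tau]$ from $(R_0)_y$ to $Z$ is trivial.

Apply Lemma \ref{cocycle} to the preimage of $V$ in $S$. If $R_0=\SL(a,q)$ with $a\ge3$, then $\la t_u\mid u\in V\ra R$ is a complement to $Z$ in the perfect group $S$. So $Z=1$ and $P=R$. Otherwise $(u,s)\mapsto t_u\nu(s)$ extends to a homomorphism $\psi:\He\rtimes R_0\to S$. Its image supplements the central subgroup $Z$, so $\psi$ is onto.
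\end{proof}

Suppose first that $\Si=K_n$ and that $P$ acts trivially on $F$. Then every $S$-orbit meets every block exactly once. This identifies $V(\Ga)$ with $\BB\times F$, and $G$ acts coordinatewise. Since $S$ is $2$-transitive on $\BB$, we have $\Ga\cong K_n\times\De$, where $\De$ is a symmetric relation on $F$ and is a single $G$-orbit. This is row (a).

Otherwise let $\wt S$ act on $\Ga$ through $\psi$, choose $w\in\wt S$ interchanging $F$ and $F'$, and put
\[
\De:=\{(\d,\ve)\in F\times F\mid \d\text{ is adjacent to }\ve^w\}.
\]
The group $\wt S$ is arc-transitive on $\Si$, and $\wt P$ is the stabilizer of $F$. So $[\d,s]\mapsto\d^s$ is a block-preserving isomorphism from $\Si(\De)$ to $\Ga$. Also $\wt R$ acts trivially on $F$, and $\De$ is closed under $(\d,\ve)\mapsto(\ve,\d^{w^{-2}})$.

It remains to find the group $M$ of Definition \ref{deftwist}. Let $h\in G$ fix $F$ and $F'$ setwise. The automorphism of $\ov S$ induced by $h$ lifts to some $\theta\in\Aut(\wt S)$. For a Schur cover this is standard. In the affine case $h$ induces a semilinear map $\varphi$ normalizing $R_0$. Hence $\om(u\varphi,v\varphi)=c\,\om(u,v)^\sigma$ for a scalar $c$ and a field automorphism $\sigma$, and we let $\theta$ act on $\He$ by $(u,s)\mapsto(u\varphi,cs^\sigma)$.

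The homomorphisms $s\mapsto(s^\theta)\psi$ and $s\mapsto(s\psi)^h$ agree modulo $Z$. As $\wt S$ is perfect, they are equal. Thus $(\theta,h|_F)$ is a twist, and it acts on $F\times F$ as $h$ acts on $F\times F'$.

The twists obtained in this way form a group $M$ containing the inner twists. This group is transitive on $\De$ because $\Ga$ is $G$-symmetric. It is transitive on $F$ because every vertex of $F$ has a neighbour in $F'$. So $\De$ is admissible, and Theorem \ref{main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor6}]
The hypotheses imply \eqref{hyp}: we have $k^{9/2}<23^3$ for $k\le8$, and $k^{9/2}<(k-1)^6$ for $k\ge9$, while $21^6>3^{15}+1$. Row (h) has $n=q^6\le(k-1)^6$ and is therefore excluded. In the other rows, the sets $\Ga(C)\cap B$ are the blown-up fibres, and their quotient is $\Si$.

In the hexagon graph we have $n=q^6$ and $k=q+1$, and two of the sets $\Ga(C)\cap B$ can meet without being equal. This gives the last assertion.
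\end{proof}

\begin{proof}[Proof of Corollary \ref{cormatch}]
Here $t=1$ and row (h) does not occur. So $\De=\{(\d,\d^\iota)\mid\d\in F\}$ for a permutation $\iota$ of $F$. Admissibility gives
\[
(\d^p)^\iota=(\d^\iota)^{wpw^{-1}}\quad(p\in P_1),\qquad \d^{\iota^2}=\d^{w^{-2}}.
\]
So $\iota$ permutes the $P$-orbits on $F$ in cycles of length at most $2$. By Lemma \ref{converse} there are at most two orbits.

All points of $F$ have the same stabilizer $P_0$ in $P$. In rows (a)--(f) this holds because $P/R$ is cyclic and the orbits have equal length. In row (g) it holds because the subgroup $\F_q$ of $P_1$ commutes with $w$.

If there is one orbit, then $S$ is arc-transitive on $\Ga$. If there are two, then $S$ has two orbits on vertices, each equivalent to $[S:P_0]$. The edges join these two orbits and form a single $S$-orbit.
\end{proof}

\section{Sharpness}

\begin{proof}[Proof of Theorem \ref{sharp}]
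Let $G$ be $\PSU(3,q)$ or $\Ree(q)$, with $G_x=U\rtimes T$, and let $w$ be an involution interchanging $x$ and $y$. Let $D\le T$, and let $R\le U$ be normalized by $D$ but not by $T$. Put $H:=RD$ and $\Ga:=\Cos(G,H,HwH)$.

Then $b=q^3$ and $k=|T:D|$. The set $HT=RT$ is not a subgroup, so the sets $\Ga(C)\cap B$ are not pairwise equal or disjoint. This rules out rows (a)--(g). Row (h) is ruled out because $n$ will not be a power of $2$. It remains to choose $R$ and $D$ with $\la H,w\ra=G$.

\smallskip
\emph{The pair $(r^9,r^2+r+1)$.} Take $G=\Ree(r^3)$ and $D=\F_r^\times$. Let $R$ be the preimage in $U$ of $\F_r\le\F_{r^3}\cong U/U'$. Then $k=r^2+r+1$, and $\la U',w\ra=G$ by the proof of \cite[Lemma 3.8]{FFXZ}. Note that $b/k^{9/2}\to1$ as $r\to\infty$.

\smallskip
\emph{The pair $(23^3,8)$.} Take $G=\PSU(3,q)$ with $q=23$, so that $|T|=176$. The subgroup $D$ of order $22$ acts on $U/Z(U)$ as $\F_q^\times$. Let $R$ be the preimage of a one-dimensional $\F_q$-subspace.

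The group $\la H,w\ra$ contains the transvection group at every point of its orbit $\La$ through $x$. So $\La$ contains each line of the unital that it meets twice. We have $|\La|>|y^R|=q^2$, while each point lies on only $q^2$ lines. Hence no point lies outside $\La$. So $\la H,w\ra$ contains all transvections and equals $G$.

\smallskip
\emph{The pair $(3^{15},22)$.} Take $G=\Ree(243)$ and $|D|=11$. Here $s=27$ and $s+2\equiv3(s+1)\pmod{11}$, so $Y\cong Z(U)$ as $D$-modules. Let $R\le Y\times Z(U)$ be the graph of a $D$-isomorphism.

The maximal subgroups of $G$ of order divisible by $3^5$ are the point stabilizers and the involution centralizers \cite{Kleidman}. The group $\la H,w\ra$ fixes no point. An involution centralizing $H$ would fix $x$ and $y$ and so lie in $T$, forcing $R\le Y$. Hence $\la H,w\ra=G$.

\smallskip
\emph{The one-dimensional alternative.} Let $n=r^2$ with $r>2$ a prime power, and let $a$ generate $\F_n^\times$. Let $G$ be generated by $\mathrm{AGL}(1,n)$ and $z\mapsto z^r$. Put
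\[
H:=\la z\mapsto az^r\ra,\qquad g:z\mapsto1-z^r .
\]
Then $|H|=2(r-1)$, $H_1=1$ and $k=|G_{0,1}|=2$.

Since $-a$ also generates $\F_n^\times$, the group $\la H,g\ra$ maps onto $G_0$. It fixes no point, so it is not a complement to the translation group. Hence it equals $G$.

Finally, $HG_{0,1}$ has $4(r-1)$ elements but generates $G_0$, which has order $2(r^2-1)$. So it is not a subgroup, and rows (a)--(g) are excluded as before. Row (h) is excluded because it requires $k\ge9$.
\end{proof}

\end{document}
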